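# On Guichard's nets and Spherical systems

Claude

*Autonomous unpublished manuscript*

**Summary.** In the first part, we describe the orthogonal coordinate systems of conformal $n$-space which have a family of coordinate lines on $k$-spheres. In the second part we determine the Guichard nets among them, for all $n\ge3$, all $k<n$ and all signs in the Guichard condition: they are characterized by a constant quadratic form. If the spheres depend on $n-1$ parameters, the spherical lines are given by linear flows on hyperelliptic Jacobians, and the analytic nets depend on $(n-1)(n-2)$ functions of one variable. In 3-space, circles give the known families of parallel linear Weingarten surfaces, while all other spherical lines come from sphere pencils or from Chebyshev nets on quadrics and their degenerations.

## Introduction

A Guichard net is an orthogonal coordinate system whose Lamé functions satisfy $\sum\varepsilon_il_i^2=0$, $\varepsilon_i=\pm1$. In 3-space these nets go back to Guichard [7], and they encode the generic conformally flat hypersurfaces of 4-space [8]. For higher dimensions see Donaldson and Terng [6]. Hertrich-Jeromin, Tjaden and Zürcher [11] proved that a Guichard net in 3-space with a family of *circular* coordinate lines consists of parallel linear Weingarten surfaces in a space form. The corresponding hypersurfaces were classified by Hertrich-Jeromin and Suyama [9] and, in another way, by dos Santos and Tojeiro [15]. Later work treats nets of Bianchi type [10], a general evolution problem [4] and transformations [16]. We know of no classification for *spherical* coordinate lines, nor of one for circles in dimension $n>3$. Here we remove both restrictions from the theorem of [11].

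In the first part we separate variables in an orthogonal system with spherical lines. It is built from a congruence of $k$-spheres, which carries a flat connection, and from one fixed family of null subspaces. The model is Blaschke's observation that the spherical curvature lines of a surface are Lie transforms of each other [1], as developed by Cho, Pember and Szewieczek [5]. Null subspaces as a substitute for parallel normal frames are familiar from generalized Lie sphere geometry (cf. [3]). For $k=1$ our connection is the flat connection of a cyclic system in [11].

In the second part we prove the main theorem: such a system is a Guichard net exactly when one *parallel* quadratic form $K$ has prescribed restrictions to the spheres and to the null subspaces. We recover the theorem of [11] and see that its conclusion fails for $n\geq4$. The elliptic function of [11] turns out to be the case $k=1$ of a finite gap potential with spectral curve $w^2=-4\det(\mu-K)$. At this point we use the classical link between quadrics and the Schrödinger equation (Moser [13], Knörrer [12], Mumford [14]). We then solve the Cauchy problem for our nets, by an involutivity argument of the kind used for curved flats by Terng and Wang [17]. We end with the complete list in 3-space.

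All results are local, and maps are smooth except in the Cauchy problem, where they are analytic. One case is left less explicit than the others. If $n\ge4$ and the spheres depend on fewer than $n-1$ parameters, the main theorem and the Cauchy theorem hold, but we do not integrate the equation for the null subspaces in closed form.

# Part I: Spherical Systems

The Guichard condition plays no role in this part.

## 1. Orthogonal systems

As in [11], points are lines in the light cone $L^{n+1}$ of Minkowski space $\mathbb R^{n+2}_1$, and $Q^n_\kappa=\{v\in L^{n+1}\mid\langle v,n_\kappa\rangle=1\}$ has constant curvature $\kappa=-\langle n_\kappa,n_\kappa\rangle$. A $k$-sphere is a Lorentzian subspace $\Pi$ of dimension $k+2$. It is totally geodesic in $Q_\kappa^n$ if and only if $n_\kappa\in\Pi$.

An orthogonal system $f(t_1,\dots,t_n)$, scaled into $Q^n_0$, has an orthonormal frame $s_i$, Lamé functions $l_i\ne0$ (we allow either sign) and rotation coefficients $h_{ij}$, with $h_{ii}=0$. For distinct $i,j$,

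$$\partial_if=l_is_i,\quad \partial_is_j=h_{ji}s_i,\quad \partial_is_i=-\sum_\alpha h_{\alpha i}s_\alpha-l_in_0,\quad \partial_jl_i=h_{ji}l_j,\tag1$$

and Lamé's equations hold:

$$\partial_\alpha h_{ij}=h_{i\alpha}h_{\alpha j}\ \ (\alpha\ne i,j),\qquad \partial_ih_{ij}+\partial_jh_{ji}+\sum_\alpha h_{\alpha i}h_{\alpha j}=0.\tag2$$

Rescaling $f$ multiplies all $l_i$ by a common factor. We single out $t=t_n$ and write $'$ for $\partial_t$.

**Definition (spherical system).** *The system is $k$-spherical, $1\le k\le n-1$, if every segment of every $t$-line spans a space $\Pi$ of dimension $k+2$, and if each linear form $a_j=\langle\cdot,s_j\rangle$ on $N=\Pi^\perp$ is zero either at all points or at none. Accordingly, the direction $j$ is called inner or outer.*

These are only constant rank conditions. If the $t$-lines lie on hyperspheres, they hold for some $k$ near every point of a dense open set. The cyclic systems are the case $k=1$.

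The direction $n$ is inner. From now on $b,c$ denote inner and $i,j$ outer directions. We write $y=(t_b)$ for the $r$ inner and $x=(x_i)$ for the $m=n-r$ outer coordinates. We will see that $\Pi$ depends on $x$ only. Each sphere will be described by a copy of one and the same member of the class of

## 2. Legendre nets

in a space $V$ of signature $(d+r,d)$.

**Definition (Legendre net).** *A family $\Gamma(y)$ of null $d$-planes in $V$ is a Legendre net if there are an orthonormal frame $s_b$ of $\Gamma^\perp/\Gamma$ and nonzero linear forms $\lambda_b$ on $\Gamma$ such that*

$$\partial_b\sigma\equiv\lambda_b(\sigma)\,s_b\mod\Gamma\tag3$$

*for all sections $\sigma$ of $\Gamma$. It is full if the planes $\Gamma$ span $V$ along every segment of a $t$-line.*

The forms $\lambda_b(\sigma)^2=\langle\partial_b\sigma,\partial_b\sigma\rangle$ are determined by $\Gamma$. For $d=2$, $r=1$ these are the Legendre curves of Lie's circle geometry.

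**Lemma (rigidity).** *Let $\Gamma$ be full.*

*(a) On a dense open subset of each $t$-line there is a section $u$, unique up to a factor, such that $u,u',\dots,u^{(d-1)}$ is a basis of $\Gamma$.*

*(b) An endomorphism of $V$ which preserves all $\Gamma(y)$ is scalar.*

*(c) A symmetric bilinear form which vanishes on all $\Gamma(y)$ is a multiple of $\langle\cdot,\cdot\rangle$.*

To prove (a), represent $s_n$ by a vector field $s$ along the $t$-line. Solving a linear differential equation, we find a basis of $\Gamma$ with $\sigma_\alpha'=\ell_\alpha s$. A constant linear relation between the $\ell_\alpha$ on an interval would give a nonzero constant vector in $\Gamma$. This vector would be orthogonal to all $\Gamma(t)$, contrary to fullness. So the Wronskian of $\ell=(\ell_\alpha)$ is nonzero on a dense open set.

For $u=\sum\gamma_\alpha\sigma_\alpha$, the conditions $u',\dots,u^{(d-1)}\in\Gamma$ say that $\gamma\cdot\ell^{(j)}=0$ for $j\le d-2$. This fixes $\gamma$ up to a factor. The matrix $(\gamma^{(i)}\cdot\ell^{(j)})_{i,j<d}$ is then antitriangular with antidiagonal entries $\pm\gamma\cdot\ell^{(d-1)}\ne0$, so we have a basis.

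If $T$ is as in (b), the derivatives of $Tu$ up to order $d-1$ also lie in $\Gamma$. Hence $Tu=\mu u$, and $\mu$ is locally constant, being an eigenvalue of $T$. Differentiating, $T=\mu$ on all $\Gamma(t)$ of a segment, and so on $V$.

If $Q$ is as in (c), differentiation gives $\lambda_b(\sigma)Q(\sigma,s_b)=0$. Thus $Q(\Gamma,\Gamma^\perp)=0$, and (b) applies to the endomorphism associated with $Q$.

## 3. Normal congruences of spheres

Let $f$ be $k$-spherical, and let $S$ be a section of $N$ which does not depend on $t$. Differentiating $\langle S,f\rangle=0$ in any direction $\alpha$ gives $\langle\partial_\alpha S,f\rangle=-a_\alpha(S)l_\alpha$. Since $f$ spans $\Pi$ along a $t$-line, $\partial_bS\in N$ for inner $b$. So $N$ depends on $x$ only, and we take $S=S(x)$.

By (1), the $a_j(S)$ depend on $x$ only. As $S=\sum a_j(S)s_j+\langle S,n_0\rangle f$, the map $a=(a_j):N\to\mathbb R^m$ is isometric. For each outer $i$ the same identity yields a unique $A_i(x)\in\Pi$ with $l_i=\langle A_i,f\rangle$, and

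$$(\partial_iS)^\Pi=-a_i(S)A_i.\tag4$$

Let $D$ denote the derivative projected to $\Pi$. Differentiating $l_i=\langle A_i,f\rangle$ we find, for $j\ne i$,

$$h_{bi}=\langle A_i,s_b\rangle,\qquad D_jA_i=\beta_{ji}A_j,\qquad\text{where }\ \beta_{ji}:=h_{ji}-\langle A_i,s_j\rangle.\tag5$$

Indeed, the first formula and (2) give $\partial_b\beta_{ji}=h_{jb}h_{bi}-h_{jb}\langle A_i,s_b\rangle=0$. The second then follows from $\langle D_jA_i-\beta_{ji}A_j,f\rangle=0$ for all $t$.

Let $P=a(N)^\perp\subset\mathbb R^m$, a space of dimension $k-r$. We write $p^j$ for the components of $p\in P$, and $p_i$ for the projection of the standard basis vector $e_i$ to $P$. We give $P$ the *negative* metric $\langle p,\tilde p\rangle=-p\cdot\tilde p$. Then $\Pi\oplus P$ has signature $(d+r,d)$ with $d=k-r+1$. Any metric connection $D$ on $P$ defines a metric connection on $\Pi\oplus P$:

$$\nabla_i(v+p)=D_iv+D_ip+\langle A_i,v\rangle p_i+p^iA_i.\tag6$$

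**Definition (normal congruence).** *A normal congruence consists of $k$-spheres $\Pi(x)$, isometric maps $a:N\to\mathbb R^m$, sections $A_i$ of $\Pi$ satisfying (4), and a metric connection on $P$ for which $\nabla$ is flat. We allow $N=0$. Parallel transport identifies all fibres $\Pi\oplus P$ with one space $V$.*

To see that our system defines such a congruence, put

$$D_ip=\text{the projection to $P$ of }\ \partial_ip+\sum_{j\ne i}\beta_{ji}(p^je_i-p^ie_j).\tag7$$

For $p\in P$ the vector $\nu(p)=\sum p^js_j$ lies in $\Pi$. The vectors $f$ and $\sigma(p)=\nu(p)+p$ span a null $d$-plane $\Gamma$, and $\Gamma^\perp=\Gamma\oplus\operatorname{span}\{s_b\}$. For $p=p(x)$,

$$\partial_bf=l_bs_b,\qquad\partial_b\sigma(p)=\Big(\sum_jp^jh_{jb}\Big)s_b.\tag8$$

So, for fixed $x$, $\Gamma$ is a Legendre net. It is full because $f$ spans $\Pi$.

For fixed $y$, the bundle $\Gamma$ is parallel. First, $\nabla_if=l_i(s_i^\Pi+p_i)$ is orthogonal to $f$, $s_b$ and $\sigma(p)$. Hence $\nabla_i\sigma(p)\perp f$ as well. Moreover, (1), (5) and (7) give

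$$\langle\nabla_i\sigma(p),s_b\rangle=p^i(\langle A_i,s_b\rangle-h_{bi})=0,$$

$$\langle\nabla_i\sigma(p),\sigma(\tilde p)\rangle=\sum_{j\ne i}\big(h_{ji}-\langle A_i,s_j\rangle-\beta_{ji}\big)(p^j\tilde p^i-p^i\tilde p^j)=0.$$

Thus $\nabla_i\Gamma\subset(\Gamma^\perp)^\perp=\Gamma$. The curvature of $\nabla$ does not depend on $y$ and preserves every $\Gamma(y)$. By rigidity it is scalar, and being skew it vanishes.

Conversely, take a normal congruence and a Legendre net $\Gamma$ in $V$. Null subspaces of $\Pi$ are at most lines, and $\dim P=d-1$. So $\Gamma\cap\Pi$ is a line, spanned by $f$ say, and $\Gamma$ projects onto $P$. The condition $\nu(p)+p\in\Gamma$ defines an isometry $\nu:(P,\cdot\,)\to(f^\perp\cap\Pi)/\mathbb Rf$.

Let $S_i\in N$ be given by $a(S_i)=e_i-p_i$. From $\nabla_if\in\Gamma$ and (4) we get

$$\partial_if\equiv\langle A_i,f\rangle\,(\nu(p_i)+S_i)\mod f,$$

and the vectors $\nu(p_i)+S_i$ are orthonormal. The vectors $\partial_bf\in\Pi\cap\Gamma^\perp$ are orthogonal to them. By (3) they are also mutually orthogonal, with lengths $|\lambda_b(f)|$.

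Finally, let $\Gamma$ be full and $\lambda_n(f)\neq0$, and let $v\in\Pi$ be orthogonal to a segment of a $t$-line. Since $\nu(p)'\in\operatorname{span}\{f,f'\}$, we have $\langle v,\nu(p)\rangle=\tilde p\cdot p$ with a constant $\tilde p\in P$. Then $v+\tilde p$ is orthogonal to all $\Gamma(t)$, and so $v=0$. We have proved:

**Theorem (spherical systems).** *Every $k$-spherical system is the intersection $\mathbb Rf=\Gamma(y)\cap\Pi(x)$ of a normal congruence of $k$-spheres with a full Legendre net, and*
$$l_i=\langle A_i,f\rangle,\qquad l_b=\lambda_b(f).$$
*Conversely, any normal congruence and any Legendre net in $V$ define an orthogonal system with these Lamé functions, wherever they are nonzero. If $\Gamma$ is full, the $t$-lines span the spheres.*

# Part II: Guichard's nets

We now impose the condition

$$\sum_{\alpha=1}^n\varepsilon_\alpha l_\alpha^2=0,\qquad\varepsilon_\alpha=\pm1,\tag9$$

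and normalize $\varepsilon_n=-1$. Differentiating it once and twice, with the help of (1) and (2), gives for any two distinct directions $i,j$

$$\varepsilon_j\partial_jl_j+\sum_\alpha\varepsilon_\alpha h_{j\alpha}l_\alpha=0,\tag{10}$$

$$\varepsilon_j\partial_jh_{ij}+\varepsilon_i\partial_ih_{ji}+\sum_\alpha\varepsilon_\alpha h_{i\alpha}h_{j\alpha}=0.\tag{11}$$

Condition (9) couples the two factors of a spherical system. We will see that they interact only through

## 1. A pencil of quadrics

in $V$, spanned by the metric and one further form. Let $f$ be a $k$-spherical Guichard net. We look for a symmetric bilinear form $K$ on $\Pi\oplus P$, independent of $y$, with

$$K|_{\Pi(x)}=\sum_i\varepsilon_i\langle A_i,\cdot\rangle^2,\tag{12}$$

$$K|_{\Gamma(y)}=-\sum_b\varepsilon_b\lambda_b^2.\tag{13}$$

Put $C_j=\varepsilon_jD_jA_j+\sum_{i\ne j}\varepsilon_i\beta_{ji}A_i$, a section of $\Pi$ depending on $x$ only. Substituting $l_i=\langle A_i,f\rangle$ and (5) into (10) yields

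$$\sum_i\varepsilon_i\langle A_i,s_j\rangle\langle A_i,f\rangle+\langle C_j,f\rangle+\sum_b\varepsilon_bh_{jb}l_b=0.$$

Define $K$ on $\Pi$ by (12), put $K(p,v)=\sum p^j\langle C_j,v\rangle$ for $p\in P$, $v\in\Pi$, and for the moment put $K=0$ on $P$. Let $\Delta=K|_\Gamma+\sum\varepsilon_b\lambda_b^2$. Then (9) says that $\Delta(f,f)=0$, and the last display says that $\Delta(f,\sigma(p))=0$.

Let $\sigma,\tau$ be among the sections $f$ and $\sigma(p)$, $p=p(x)$. By (8), (1) and (2) we have $\partial_c\sigma=\lambda_c(\sigma)s_c$, and $\partial_c(\lambda_b(\sigma))=h_{cb}\lambda_c(\sigma)$ for $b\ne c$. Hence

$$\partial_c\,\Delta(\sigma,\tau)=\lambda_c(\sigma)\rho(\tau)+\lambda_c(\tau)\rho(\sigma),$$

$$\rho(\sigma):=K(s_c,\sigma)+\varepsilon_c\partial_c(\lambda_c(\sigma))+\sum_{b\ne c}\varepsilon_bh_{cb}\lambda_b(\sigma).$$

Since $\lambda_c(f)\ne0$, the choice $\sigma=\tau=f$ gives $\rho(f)=0$. The choice $\sigma=f$ then gives $\rho(\tau)=0$ for all $\tau$. So $\Delta(\sigma(p),\sigma(\tilde p))$ does not depend on $y$. Redefining $K(p,\tilde p)$ to be its negative, we obtain (13).

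In a parallel trivialization, $\Gamma(y)$ and the right side of (13) do not depend on $x$. So $\nabla_jK$ vanishes on every $\Gamma(y)$, and by rigidity $\nabla_jK=\mu_j\langle\cdot,\cdot\rangle$. On the other hand, (12), (5) and (6) give, for $v\in\Pi$,

$$(\nabla_jK)(v,v)=2\langle A_j,v\rangle\big(\langle C_j,v\rangle-K(p_j,v)\big).$$

The metric of $\Pi$ has rank $k+2\ge3$, so it is not a product of two linear forms. Therefore $\mu_j=0$. Thus $K$ is parallel and, as $A_j\ne0$,

$$\langle C_j,\cdot\rangle=K(p_j,\cdot)\quad\text{on }\Pi.\tag{14}$$

By rigidity, (13) fixes $K$ up to a multiple of the metric, and (12) at a single point $x$ fixes that multiple. Conversely, evaluating (12) and (13) on $f\in\Gamma\cap\Pi$ gives (9). This is our main result.

**Theorem (spherical Guichard nets).** *Let $n\ge3$ and $1\le k\le n-1$. A $k$-spherical system is a Guichard net if and only if there is a constant symmetric bilinear form $K$ on $V$ such that its congruence satisfies (12) and its Legendre net satisfies (13). This form is unique. Conversely, any normal congruence satisfying (12) and any Legendre net satisfying (13), with the same constant $K$, define a Guichard net wherever the Lamé functions are nonzero.*

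## 2. The circular case

Let $k=1$. Then $r=1$, $P=0$ and $\nabla=D$, and (14) gives $C_j=0$. Together with (5), this makes every $D_jA_i$ a combination of the $A$'s with smooth coefficients. So the $A_i$ span a constant subspace of $V$.

For a section $v$ of $\Pi$ we have $\partial_iv=D_iv+\langle A_i,v\rangle S_i$, with $S_i\neq0$. Hence the constant vectors $n_\kappa$ lying in all $\Pi(x)$ are the vectors of $V$ orthogonal to that subspace.

**Proposition.** *The circles of a cyclic Guichard net are geodesics of some $Q^n_\kappa$ if and only if $A_1,\dots,A_{n-1}$ do not span the 3-dimensional space $\Pi$.*

For $n=3$ they cannot span it. Scale $f$ into $Q^3_\kappa$, and let $s$ be the unit normal of a surface $t=\text{const}$. Both are constant in $V$, so the principal curvatures are $k_i=-\langle A_i,s\rangle/\langle A_i,f\rangle$. Now (12) gives

$$K(f,f)\,k_1k_2+K(f,s)\,(k_1+k_2)+K(s,s)=0,\qquad K(f,f)=l_3^2\ne0.$$

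The coefficients depend on $t$ only. These are the parallel linear Weingarten surfaces of [11].

For $n=4$ the conclusion already fails. The net

$$f=\big(\cos(\sqrt2\,t)e^{ix_1},\ \sin(\sqrt2\,t)e^{ix_2},\ \sinh x_3,\ \cosh x_3\big)\in\mathbb C^2\oplus\mathbb R^2_1$$

has $l_1^2+l_2^2+l_3^2=2=l_4^2$. Its $t$-lines are circles, and the spaces $\Pi(x)$ have no nonzero vector in common. Section 4 provides such nets for all $n\ge4$, since the $A_i$ can be prescribed at a point.

## 3. Finite gap curves

Let $r=1$, so that the spheres vary in all $n-1$ remaining directions. Then $V$ has signature $(k+1,k)$, $\Gamma$ is a curve, and (13) reads $K|_\Gamma=\lambda^2$. We also regard $K$ as a self-adjoint endomorphism and put $\chi(\mu)=\det(\mu-K)$.

Fix a null $k$-plane with basis $\hat\sigma_\alpha$ which is dually paired with $\Gamma$. Let $\sigma_\alpha$ be the dual basis of $\Gamma$, let $s$ be a unit vector orthogonal to both planes, and put $\ell_\alpha=\lambda(\sigma_\alpha)$. Differentiating the scalar products and $K(\sigma_\alpha,\sigma_\gamma)=\ell_\alpha\ell_\gamma$ gives

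$$\sigma_\alpha'=\ell_\alpha s,\qquad s'=-\sum\ell_\alpha\hat\sigma_\alpha,\qquad\ell_\alpha'=K(s,\sigma_\alpha).\tag{15}$$

Conversely, this system preserves all those relations. So every null $k$-plane on which $K$ is a nonzero square lies on an analytic solution, unique up to $t\mapsto\pm t+\text{const}$.

If $\chi$ has simple roots, the solution is full. Indeed, let $Z$ be the orthogonal complement of the span of the $\Gamma(t)$. Differentiation shows that $v\in Z$ lies in every $\Gamma(t)$, with $\lambda(v)=0$. So $K(v,\Gamma(t))=0$, that is, $Kv\in Z$. If $Z\ne0$ we get a complex null eigenvector, which a simple eigenvalue of a self-adjoint map cannot have.

Now let $\Gamma$ be full, and normalize the section $u$ of the rigidity lemma by $\lambda(u^{(k-1)})=1$. In this paragraph $i,j$ count derivatives. The symmetric arrays $G_{ij}=\langle u^{(i)},u^{(j)}\rangle$ and $H_{ij}=K(u^{(i)},u^{(j)})$ both satisfy $X_{ij}'=X_{i+1,j}+X_{i,j+1}$. So, if one antidiagonal is constant, the entries of the next alternate in sign, and they vanish when $i+j$ is odd. We know that $G_{jj}=0$ for $j<k$ and $G_{kk}=1$, and that $H_{jj}=0$ for $j<k-1$ and $H_{k-1,k-1}=1$. By induction,

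$$G_{ij}=(-1)^{i-k}\delta_{i+j,2k}\ \ (i+j\le2k+1),\qquad H_{ij}=(-1)^{i-k+1}\delta_{i+j,2k-2}\ \ (i+j\le2k-1).$$

Thus $u,\dots,u^{(2k)}$ is a basis of $V$, and $Ku+u''$ is orthogonal to $u,\dots,u^{(2k-1)}$. This means that

$$-u''+qu=Ku\tag{16}$$

for a function $q(t)$.

Put $R=(\mu-K)^{-1}$ and $U(\mu,t)=\chi(\mu)\langle Ru,u\rangle$. By (16), $K^ju$ equals $(-1)^ju^{(2j)}$ plus lower derivatives. So $\langle K^ju,u\rangle=\delta_{jk}$ for $j\le k$, and $U$ is a monic polynomial of degree $k$ in $\mu$. Using (16) and $\langle u,u\rangle=0$, we compute

$$\tfrac12UU''-\tfrac14U'^2+(\mu-q)U^2=\chi^2\big(\langle Ru,u\rangle\langle Ru',u'\rangle-\langle Ru,u'\rangle^2\big).$$

The left side is monic of degree $2k+1$. The right side is divisible by $\chi$, since $\chi$ times any $2\times2$ minor of $R$ is a polynomial. Hence

$$\tfrac12UU''-\tfrac14U'^2+(\mu-q)U^2=\chi.\tag{17}$$

We evaluate (17) at the roots of $U$, compare the coefficients of $\mu^{2k}$, and apply Lagrange interpolation. This gives:

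**Theorem (finite gap curves).** *For $r=1$, the curve $\Gamma$ of a $k$-spherical Guichard net consists, on a dense open set, of the osculating $k$-planes of a solution of (16). If $\mu_1,\dots,\mu_k$ are the roots of $U$, then $q=\operatorname{tr}K-2\sum\mu_j$. Where the roots are distinct, the points $(\mu_j,w_j)$ with $w_j=\mu_j'\prod_{i\ne j}(\mu_j-\mu_i)$ lie on the curve $w^2=-4\chi(\mu)$, and*
$$\sum_j\frac{\mu_j^{\,i}\,d\mu_j}{w_j}=\delta_{i,k-1}\,dt,\qquad0\le i\le k-1.$$

For simple roots $E_\alpha$ of $\chi$ this is a linear flow on the Jacobian of a curve of genus $k$. Taking residues of $U/\chi$ shows that the components of $u$ in a complex orthonormal eigenbasis satisfy $u_\alpha^2=U(E_\alpha,t)/\frac{d\chi}{d\mu}(E_\alpha)$.

## 4. The Cauchy problem

It remains to produce the congruences. Call $\xi\in\mathbb R^m\setminus\{0\}$ *regular* if the numbers $\varepsilon_i\xi_i^2$ are distinct.

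We begin with an auxiliary system. Let $W=\Lambda\oplus\mathbb R^m$, where $\Lambda$ is a nondegenerate space and $\mathbb R^m$ has the negative metric. Let $K$ be a symmetric form on $W$. The unknowns are $F\in O(W)$, a map $A=(A_1,\dots,A_m):\mathbb R^m\to\Lambda$, and a matrix $\beta$ with zero diagonal. Write $A^*v=(\langle A_i,v\rangle)_i$, and define functions $K_0,C,K_1$ of $F$ by

$$K(F(v+e),F(v+e))=\langle K_0v,v\rangle+2\langle Ce,v\rangle+e^{T}K_1e.$$

With $\delta=\operatorname{diag}(dx_i)$, $\varepsilon=\operatorname{diag}(\varepsilon_i)$, $\omega=\delta\beta^T-\beta\delta$ and $\tilde\omega=\delta\beta-\varepsilon\beta^T\varepsilon\delta$, the system is

$$dF=F\begin{pmatrix}0&A\delta\\ \delta A^*&\omega\end{pmatrix},\qquad dA=A\tilde\omega+C\delta\varepsilon.\tag{18}$$

**Lemma (integrability).** *Given $F(0)$, $A(0)$ and analytic values of $\beta$ on a regular line $\mathbb R\xi$, the system (18) has an analytic solution near $0$. For every solution, $K_0-A\varepsilon A^*$ is constant.*

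The first equation in (18) implies

$$dK_0=C\delta A^*+A\delta C^*,\qquad dC=K_0A\delta+C\omega+A\delta K_1,$$
$$dK_1=\delta A^*C+C^*A\delta+K_1\omega-\omega K_1.$$

Since $\tilde\omega\varepsilon$ is skew, $d(A\varepsilon A^*)=dK_0$, which is the last claim.

Next, we have the identities

$$\delta\wedge\delta=0,\qquad\tilde\omega\wedge\delta+\delta\wedge\omega=0,\qquad\omega\wedge\delta\varepsilon+\delta\varepsilon\wedge\tilde\omega=0.$$

Modulo (18) they give $d(A\delta)=-A\delta\wedge\omega$. They also reduce the exterior derivatives of (18) to $\Omega=0$ and $A\tilde\Omega=0$, where

$$\Omega=d\omega+\omega\wedge\omega+\delta A^*\wedge A\delta,\qquad\tilde\Omega=d\tilde\omega+\tilde\omega\wedge\tilde\omega+\delta K_1\wedge\delta\varepsilon.$$

The same identities give $d\Omega\equiv\Omega\wedge\omega-\omega\wedge\Omega$ and $d\tilde\Omega\equiv\tilde\Omega\wedge\tilde\omega-\tilde\omega\wedge\tilde\Omega$. In the second computation, the terms of $dK_1$ containing $C$ drop out because $\delta\wedge\delta=0$. So the 1-forms of (18), say $s$ in number, together with $\Omega$ and $\tilde\Omega$ generate a differential ideal.

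In components, $\Omega=\tilde\Omega=0$ are the equations (2) and (11) for $\beta$, with the zeros on the right replaced by $\langle A_i,A_j\rangle$ and $(K_1)_{ij}$, respectively. They fix $\partial_\alpha\beta_{ij}$ for $\alpha\ne i,j$. They also impose two linear conditions on the four derivatives of $\beta_{ij},\beta_{ji}$ in the directions $i,j$. Prescribing $\partial_\xi\beta_{ij}$ and $\partial_\xi\beta_{ji}$ completes these to a system with determinant $\pm(\varepsilon_i\xi_i^2-\varepsilon_j\xi_j^2)\neq0$.

Hence every integral line over $\xi$ lies in exactly one $m$-dimensional integral element transverse to the fibres, and these elements form a manifold of codimension $ms+(m-1)\cdot m(m-1)$. The polar equations of such a line contain, modulo the $dx$, the independent forms $\xi_id\beta_{ji}-\xi_jd\beta_{ij}$ and $\xi_id\beta_{ij}-\varepsilon_i\varepsilon_j\xi_jd\beta_{ji}$ for $i<j$. So the polar spaces of a flag through it have codimensions $c_0=s$ and $c_1=\dots=c_{m-1}=s+m(m-1)$.

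The sum of these is the codimension just found, so the flag passes Cartan's test. By the Cartan–Kähler theorem [2, Ch. III], an analytic integral curve tangent to the first member of such a flag lies in an analytic integral $m$-manifold. This proves the lemma.

By a *datum* we mean the following objects at the single point $x=0$:

- a $k$-sphere $\Pi_0$, and an isometric map $a:N_0\to\mathbb R^m$ with all components nonzero;
- vectors $A_i\in\Pi_0$, and a form $K$ on $V=\Pi_0\oplus P_0$ satisfying (12);
- a full analytic Legendre net $\Gamma$ in $V$ satisfying (13).

We require that $\Gamma(y_0)\cap\Pi_0$ be a point $f$ of $Q_0^n$ with $\langle A_i,f\rangle\ne0$ and $\lambda_b(f)\neq0$.

**Theorem (Cauchy problem).** *Given a datum and analytic functions $h_{ij}$ ($i\ne j$ outer) on a regular line $x\in\mathbb R\xi$, $y=y_0$, there is exactly one germ of an analytic $k$-spherical Guichard net with this datum and these rotation coefficients.*

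For existence, take $\Lambda=\mathbb R^{n+2}_1$, so that $W=V\oplus N_0\oplus a(N_0)$, and extend $K$ by zero. Let $\tilde N=\{S+a(S)\mid S\in N_0\}$. Then $\tilde\Gamma=\Gamma\oplus\tilde N$ is a Legendre net in $W$ satisfying (13).

A solution of (18) with $F(0)=\mathrm{id}$ and the given $A(0)$ is a normal congruence with $N=0$, trivialized by $F$. It satisfies (12) by the lemma. So $\mathbb Rf=F^{-1}\tilde\Gamma\cap\Lambda$ is a Guichard net.

This net is orthogonal to the $\Lambda$-component of $F^{-1}\tilde N$, which is an $(n-k)$-plane depending on $x$ only. So its $t$-lines lie on $k$-spheres. They span these spheres at $x=0$, and hence nearby.

From $\nabla_jf=l_j(s_j+e_j)$ we get $s_j+e_j\in F^{-1}\tilde\Gamma$. At $x=0$ this shows that $a$ and $\Gamma$ are the prescribed ones. So are the $A_i$, by $l_i=\langle A_i,f\rangle$, and $K$, by uniqueness. Together with $s_j\perp n_0$, it also shows that $s_j|_{y_0}$ is an analytic function of $F$. Pairing $\nabla_i(s_j+e_j)$ with $s_i+e_i$ gives $h_{ji}=\beta_{ji}+\langle A_i,s_j\rangle$. So we obtain the required Cauchy data for $\beta$ by solving (18) along the line, as an ordinary differential equation, with $\beta_{ji}=h_{ji}-\langle A_i,s_j\rangle$.

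For uniqueness, let $z(x)$ consist of $\Pi$, $a$, the $A_i$ and the parallel trivialization $\Pi\oplus P\to V$. Together with $\Gamma$, it determines the net. At $y=y_0$ the point $f$, its frame, and the coefficients
$$h_{bi}=\langle A_i,s_b\rangle,\qquad h_{ib}=\lambda_b(\sigma(p_i))-\langle S_i,n_0\rangle\,\lambda_b(f)$$
are analytic functions of $z$. By (1), (4)–(7) and (14), all first derivatives of $z$ are analytic functions of $z$ and the outer $h_{ij}$. In particular, $z$ is determined on the line. By the determinant computed above, (2) and (11) express all first derivatives of the $h_{ij}$ through $z$, $h_{ij}$ and $\partial_\xi h_{ij}$. So the Taylor series of $z$ is determined, and the theorem is proved.

For $r=1$, a datum depends on finitely many constants, by (15). Such data exist for every $k$ and all signs, provided that some $\varepsilon_i=1$, as (9) requires. To see this, choose $\Pi_0\ni n_0$ and $A_i=c_in_0$, with $c_i\ne0$ and $\sum\varepsilon_ic_i^2=1$. For constants $B_\alpha\in\Pi_0$, consider a unit speed curve $f$ in the Euclidean $k$-plane $\Pi_0\cap Q^n_0$ with a parallel normal frame satisfying
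$$\nu_\alpha'=\ell_\alpha f',\qquad\ell_\alpha=\langle B_\alpha,f\rangle.$$

Let $\eta_\alpha$ be an orthonormal basis of $P_0$, let $\Gamma=\operatorname{span}\{f,\nu_\alpha+\eta_\alpha\}$, and put $K(\eta_\alpha,\cdot)=\langle B_\alpha,\cdot\rangle$ on $\Pi_0$. The quantity $\ell_\alpha\ell_\gamma-\langle B_\alpha,\nu_\gamma\rangle-\langle B_\gamma,\nu_\alpha\rangle$ is constant. Taking it for $K(\eta_\alpha,\eta_\gamma)$ gives (13).

To make $\Gamma$ full, take any unit speed curve with $f,\dots,f^{(k+1)}$ independent at $t=0$. Choose the $B_\alpha$ so that $\langle B_\alpha,f\rangle$ matches its curvatures $\ell_\alpha$ to order $k+1$. The solution with the same initial frame has the same $(k+1)$-jet, and so it spans $\Pi_0$.

**Proposition.** *For each $k=1,\dots,n-1$, the analytic $k$-spherical Guichard nets with $r=1$ depend on exactly $(n-1)(n-2)$ functions of one variable.*

For $r\ge2$, solutions of (13) also come from the integrability lemma. Reverse the signs of the metric and of $K$, and let the $s_b(y_0)$ play the role of the $e_i$. If $A_b(0)$ represents $\lambda_b$ on a null $d$-plane $\Gamma_0\subset\Lambda$ satisfying (13), then $\Gamma=F\Gamma_0$ is a Legendre net satisfying (13).

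The congruences become completely explicit for

## 5. Guichard's nets in 3-space

where $(k,r)$ is $(1,1)$, $(2,2)$ or $(2,1)$. The first case was treated in Section 2.

In the second case there is one outer direction, say $x_1$, and $P=0$. Since $K=\varepsilon_1\langle A_1,\cdot\rangle^2$ is parallel, $D_1A_1=0$. For the unit section $S$ of $N$ with $a_1(S)=1$ we get $\partial_1S=-A_1$ and $\partial_1A_1=\langle A_1,A_1\rangle S$. So the surfaces $x_1=\text{const}$ belong to a sphere pencil.

Let $(k,r)=(2,1)$, so that $V$ has signature $(3,2)$. On a dense open set $\Gamma=\operatorname{span}\{u,u'\}$, where

$$\langle u,u\rangle=\langle u',u'\rangle=K(u,u)=0,\qquad\langle u'',u''\rangle=K(u',u')=1.\tag{19}$$

Conversely, (19) defines a solution of (13), which is full because $u,\dots,u^{(4)}$ is a basis.

Write $a(S)=(\cos\theta,\sin\theta)$ for a unit section $S$ of $N$. The unit section $p=(-\sin\theta,\cos\theta)$ of $P$ becomes a map into $H=\{p\in V\mid\langle p,p\rangle=-1\}$, with $\Pi=p^\perp$. By (6),

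$$\partial_1p=-\sin\theta\,A_1,\qquad\partial_2p=\cos\theta\,A_2.\tag{20}$$

This map is an immersion on a dense open set. Otherwise $l_2/l_1$ would be independent of $t$ on an open set. By (9) we would have $l_i=\psi_i(x)l_3$, and $\partial_1h_{32}=h_{31}h_{12}$ would become $\partial_1\partial_t(1/l_3)=0$. Then $h_{13}/l_3=-\partial_1(1/l_3)/\psi_1$ would not depend on $t$, and likewise $h_{23}/l_3$. The two spheres $s_i-(h_{i3}/l_3)f$ would be constant along the $t$-lines, contrary to $k=2$.

Call a surface $\Sigma\subset H$ with a nondegenerate metric $g$ a *$K$-surface* if (12) holds on $p^\perp$ for an orthogonal basis $A_1,A_2$ of $T_p\Sigma$ with $g(A_i,A_i)=\varepsilon_i$. By (20), $p$ parametrizes a $K$-surface, with

$$g=\varepsilon_1\sin^2\theta\,dx_1^2+\varepsilon_2\cos^2\theta\,dx_2^2.\tag{21}$$

For $\varepsilon_1=\varepsilon_2=1$ this says that the diagonal curves $x_1\pm x_2=\text{const}$ form a Chebyshev net. For opposite signs it is the analogous condition on $x_1\pm ix_2$.

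The $K$-surfaces are found by linear algebra. Let $K^{-1}$ be the nondegenerate form on $Y=\operatorname{im}K$ given by $K^{-1}(Kv,Kw)=K(v,w)$.

**Lemma ($K$-surfaces).** *$K$-surfaces exist only if $K$ has rank $4$, $3$ or $2$. They are the open parts of the following surfaces on which $g$ is defined and has signs $\varepsilon_1,\varepsilon_2$.*

- *Rank 4: the quadric $\{p\in H\cap Y\mid K^{-1}(p,p)=0\}$, with $g=K^{-1}(dp,dp)$.*
- *Rank 3: the plane $H\cap Y$, with $g=K^{-1}(dp,dp)-K^{-1}(p,dp)^2/K^{-1}(p,p)$.*
- *Rank 2: the planes $H\cap(Y+\mathbb Rp_0)$, $p_0\notin Y$, where $g$ is $K^{-1}$ applied to the projection of $dp$ to $Y$ along $p$.*

Indeed, (12) means that, as a tensor, $K=\sum\varepsilon_iA_i\otimes A_i+p\otimes B+B\otimes p$ for some $B\in V$. If $B\notin\operatorname{span}\{A_1,A_2,p\}$, these four vectors are a basis of $Y$. Inverting gives $K^{-1}(p,p)=K^{-1}(p,A_i)=0$ and $K^{-1}(A_i,A_j)=\varepsilon_i\delta_{ij}$, which is the first case.

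Otherwise we complete squares: $K=\sum\varepsilon_i(A_i+c_ip)^{\otimes2}+c\,p^{\otimes2}$. For $c\ne0$ this is the second case. For $c=0$ we have $dp\in Y+\mathbb Rp$, so this 3-space is constant and we are in the third case. Conversely, on each listed surface an orthonormal basis of $g$ puts $K$ into the corresponding form.

Now start from any $K$-surface in coordinates (21), with $\sin\theta\cos\theta\ne0$. Define $A_i$ by (20), and let $D$ be the derivative projected to $\Pi=p^\perp$. We must realize these data by a sphere congruence.

Differentiating (12) in the direction $x_2$ gives $\langle A_1,v\rangle\langle D_2A_1,v\rangle=0$ for $v\in\Pi\cap A_2^\perp$. So $D_2A_1$ is a multiple of $A_2$, and likewise $D_1A_2$ is a multiple of $A_1$. Then $\partial_1\partial_2p=\partial_2\partial_1p$ forces
$$D_2A_1=(\partial_1\theta)A_2,\qquad D_1A_2=-(\partial_2\theta)A_1.$$
The Gauss equation of $\Pi\subset V$ reads
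$$[D_1,D_2]v=\sin\theta\cos\theta\,(\langle A_2,v\rangle A_1-\langle A_1,v\rangle A_2).$$

Adjoin a spacelike unit vector $S$, put $(a_1,a_2)=(\cos\theta,\sin\theta)$, and define a metric connection on $\Pi\oplus\mathbb RS$ by
$$\partial_iv=D_iv+a_i\langle A_i,v\rangle S,\qquad\partial_iS=-a_iA_i.$$
It is flat if and only if the Gauss equation just stated holds and $D_1(a_2A_2)=D_2(a_1A_1)$. Both conditions are satisfied. Trivializing the connection yields a normal congruence in $\mathbb R^5_1$ satisfying (12), and the main theorem applies.

With $\varphi=\langle u(t),p(x_1,x_2)\rangle$, the line $\Gamma\cap\Pi$ is spanned by $f=\varphi'u-\varphi u'$. So, up to signs,

$$l_1=\frac{\varphi\,\partial_1\varphi'-\varphi'\partial_1\varphi}{\sin\theta},\qquad l_2=\frac{\varphi\,\partial_2\varphi'-\varphi'\partial_2\varphi}{\cos\theta},\qquad l_3=\varphi.\tag{22}$$

By Liouville's theorem, these functions determine the net up to a Möbius transformation.

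**Theorem (spherical Guichard nets in 3-space).** *Suppose that the $t$-lines of a Guichard net in 3-space lie on spheres or planes. Then, near every point of a dense open set, one of the following holds.*

*(a) The $t$-lines are circles, and the surfaces $t=\mathrm{const}$ are parallel linear Weingarten surfaces in a space form.*

*(b) The surfaces of one of the other two families belong to a sphere pencil.*

*(c) The Lamé functions are proportional to (22), for a form $K$ on a space of signature $(3,2)$, a curve (19), and a $K$-surface in coordinates (21).*

*Conversely, any data as in (c) define a Guichard net wherever the functions (22) are finite and nonzero. Its $t$-lines are spherical and are not circles.*

Smooth spectral curves of genus two do occur in (c). Let $v_0,\dots,v_4$ be orthonormal with signs $(+,-,-,+,+)$, and let $Kv_\alpha=(\alpha-4)v_\alpha$. On the null plane
$$\Gamma_0=\operatorname{span}\{\sqrt2\,v_0+\sqrt3\,v_1+v_3,\ v_2+v_4\}$$
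the form $K$ is a nonzero square. The point $p=(\sqrt3\,v_1+v_3)/\sqrt2$ lies in $H$, and $K|_{p^\perp}=2\langle v_2,\cdot\rangle^2-4\langle v_0,\cdot\rangle^2$. Moreover, $f=v_2+v_4$ has $K(f,f)=2$.

For a generic orthonormal basis $A_1,A_2$ this is a datum with $\varepsilon_1=-\varepsilon_2=1$. By Section 4 it belongs to a family of Guichard nets depending on two functions of one variable, all with spectral curve
$$w^2=-4\mu(\mu+1)(\mu+2)(\mu+3)(\mu+4).$$
By [8], each of these nets is the Guichard net of a conformally flat hypersurface in 4-space.
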